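\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\title[Minimal skew products without amenability]{A short construction of minimal skew products without amenability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37B05}
\keywords{Minimal dynamical systems; skew products; coboundaries}

\begin{document}

\begin{abstract}
Let a countable group act minimally on an infinite compact metrizable space $Z$, and let a path connected group act minimally on a compact metrizable space $Y$.
We give a short proof that a generic limit of coboundaries defines a minimal skew product on $Z\times Y$.
Suzuki, extending a theorem of Glasner and Weiss, proved this when the action on $Z$ is amenable and topologically free.
Our proof uses neither assumption.
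\end{abstract}
\maketitle

\section{Introduction}\label{Sec:intro}
An action of a group $\Gamma$ on a compact space is called minimal when each orbit meets each non-empty open set.
Which spaces carry such an action of a given group?
One source of examples is to start from a minimal action on a space $Z$ and to lift it to a product $Z\times Y$ by means of a cocycle.
The problem is then to choose the cocycle so that minimality survives.

In \cite{GW}, Glasner and Weiss solved this problem for $\Gamma=\mathbb{Z}$ when $Y$ carries a minimal action of a path connected group.
They showed that a generic element of the closure of the coboundaries works.
Versions for amenable groups are due to Nerurkar \cite{Ne} and Dirb\'ak \cite{Di1}.
In Theorem 2.1 of \cite{Su}, Suzuki obtained the same conclusion for amenable minimal topologically free actions of countably infinite groups.
The reliance of the method on amenability is discussed in the introduction of \cite{Di2}, where other techniques are developed for abelian group extensions, mainly over actions of connected groups.

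In this paper we give a simpler proof of Suzuki's theorem, which applies to every minimal action of a countable group on an infinite compact metrizable space (Theorem \ref{Thm:min}).
The outline is that of \cite{GW} and \cite{Su}: one applies the Baire category theorem, and obtains the required coboundaries by composing a path in the fiber group with an almost invariant function $\theta\colon Z\to[0,1]$.
The difficulty lies in finding $\theta$, which has to take widely spread values on a given small open set.
In \cite{Su} this is done in four steps.
An approximately equivariant map $Z\to{\rm Prob}(\Gamma)$, provided by amenability, is perturbed to have finite support on an open set.
Topological freeness gives a tower of disjoint translates of a smaller open set.
A Cantor set is constructed in the base of the tower and mapped onto $[0,1]$.
Finally, this map is extended to $Z$ and averaged.

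We replace these steps by the formula
\[
\theta(z)=\frac1N\sum_{k=1}^N\ \max_{g\in S^k}f(g.z),
\]
where $S\subset\Gamma$ is finite and $f$ is a continuous function prescribed at finitely many points (Lemma \ref{Lem:flat}).
Since we take a maximum over each ball $S^k$ and average only over the radius, almost invariance follows from a telescoping sum, whatever the group and the action are.

Two earlier ideas are related to this formula.
Aaronson and Weiss (\cite{AW}, Lemma 2) built small coboundaries for arbitrary finitely generated groups from tent functions in the word metric, placed on a tower of disjoint sets.
They used them to obtain topologically transitive extensions by Banach spaces.
Producing a Lipschitz function with prescribed values by taking suprema is the idea of McShane's extension theorem \cite{Mc}.
We use no result from these papers, or from \cite{GW} and \cite{Su}.
Beyond elementary topology, the proof needs only the theorems of Tietze and Baire.

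\subsection*{Spaces of dynamical systems}
We work in the setting of \cite{Su}.
All spaces acted on are non-empty, and all actions are jointly continuous.
The homeomorphism group $\mathcal{H}(X)$ of a compact metric space $(X,d_X)$ is a topological group under the complete metric
\[
d(\varphi,\psi):=\max_{x\in X}d_X(\varphi(x),\psi(x))+\max_{x\in X}d_X(\varphi^{-1}(x),\psi^{-1}(x)).
\]
The actions of a countable discrete group $\Gamma$ on $X$ form a closed subset $\mathcal{H}(\Gamma,X)$ of $\mathcal{H}(X)^\Gamma$, hence a completely metrizable space.
A sequence of actions $\beta^N$ converges to $\beta$ exactly when $\beta^N_s\to\beta_s$ uniformly for every $s\in\Gamma$.

Now let $\alpha\colon\Gamma\curvearrowright Z$ be an action on a compact metrizable space, and let a topological group $\mathcal{G}$ act on a compact metrizable space $Y$.
On $X:=Z\times Y$ we have the action $\bar\alpha_s(z,y):=(\alpha_s(z),y)$.
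The homeomorphisms
\[
H(z,y)=(z,h_z(y)),\qquad h\colon Z\to\mathcal{G}\ \text{continuous},
\]
form a subgroup $\mathcal{G}_s$ of $\mathcal{H}(X)$.
Conjugating $\bar\alpha$ by such an $H$ gives the skew product of a coboundary:
\begin{equation}\label{eq:cob}
(H^{-1}\bar\alpha_sH)(z,y)=\bigl(\alpha_s(z),\,h_{\alpha_s(z)}^{-1}h_z(y)\bigr).
\end{equation}
We put $\mathcal{S}_{\mathcal{G}}(\alpha):=\{H^{-1}\bar\alpha H:H\in\mathcal{G}_s\}$ and write $\overline{\mathcal{S}}_{\mathcal{G}}(\alpha)$ for its closure in $\mathcal{H}(\Gamma,X)$.
The projection $X\to Z$ is equivariant for every action in this closure.

\subsection*{Notation}
\begin{itemize}
\item We abbreviate $\alpha_s(z)$ to $s.z$, and put $F.z:=\{g.z:g\in F\}$ for $F\subset\Gamma$.
\item For $S\subset\Gamma$, the set of products of $k$ elements of $S$ is written $S^k$. The unit of $\Gamma$ is $e$.
\end{itemize}

\section{Construction of minimal skew products}\label{Sec:min}
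This section proves the following result.
It contains Theorem 2.1 of \cite{Su}, because an infinite group cannot act topologically freely on a finite space.
(For finite groups, see Remark \ref{Rem:finite}.)

\begin{Thm}\label{Thm:min}
Suppose that a countable group $\Gamma$ has a minimal action $\alpha$ on an infinite compact metrizable space $Z$, and that a path connected group $\mathcal{G}$ acts minimally on a compact metrizable space $Y$.
Then the minimal actions in $\overline{\mathcal{S}}_{\mathcal{G}}(\alpha)$ form a dense $G_\delta$ subset of $\overline{\mathcal{S}}_{\mathcal{G}}(\alpha)$.
\end{Thm}

The almost invariant functions come from the next lemma, which holds for any action of $\Gamma$ on $Z$.

\begin{Lem}\label{Lem:flat}
Let $W\subset Z$ be infinite, let $T\subset[0,1]$ and $S\subset\Gamma$ be finite, and let $N\geq1$ be an integer.
Then there is a continuous function $\theta\colon Z\to[0,1]$ such that $T\subset\theta(W)$ and
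\[
|\theta(s.z)-\theta(z)|\leq 1/N\qquad(s\in S,\ z\in Z).
\]
\end{Lem}
\begin{proof}
Enlarging $S$, we may assume that $e\in S=S^{-1}$.
Write $T=\{t_1,\ldots,t_n\}$, and choose $w_1,\ldots,w_n\in W$ successively, with $w_i$ outside the finite set $\bigcup_{j<i}S^{2N}.w_j$.
The finite sets $S^N.w_i$ are then pairwise disjoint, so Tietze's theorem gives a continuous $f\colon Z\to[0,1]$ equal to $t_i$ on $S^N.w_i$ for each $i$.
Define continuous functions $Z\to[0,1]$ by
\[
f_k(z):=\max_{g\in S^k}f(g.z),\qquad \theta:=\frac{f_1+\cdots+f_N}{N}.
\]
We have $f_k(w_i)=t_i$ for $k\leq N$, so $\theta(w_i)=t_i$.
For $s\in S$, the inclusion $S^ks\subset S^{k+1}$ gives $f_k(s.z)\leq f_{k+1}(z)$.
Summing over $k=1,\ldots,N$, we get
\[
\theta(s.z)-\theta(z)\leq\frac{f_{N+1}(z)-f_1(z)}{N}\leq\frac1N.
\]
The same inequality for the pair $(s^{-1},s.z)$ bounds $\theta(z)-\theta(s.z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:min}]
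For a non-empty open set $U\subset X=Z\times Y$, put
\[
\mathcal{E}_U:=\{\beta\in\overline{\mathcal{S}}_{\mathcal{G}}(\alpha):\text{every $\beta$-orbit meets }U\}.
\]
The set of minimal actions is the intersection of the sets $\mathcal{E}_U$ over a countable basis.
By Baire's theorem, it suffices to prove that each $\mathcal{E}_U$ is open and dense.

\emph{Openness.}
Suppose that $\beta^N\to\beta$ and that the $\beta^N$-orbit of a point $x_N$ avoids $U$ for each $N$.
Passing to a subsequence, we may assume that $x_N\to x$.
Then $\beta_s(x)=\lim_N\beta^N_s(x_N)\notin U$ for all $s\in\Gamma$.
Thus the complement of $\mathcal{E}_U$ is closed.

\emph{Density.}
It suffices to approximate $H^{-1}\bar\alpha H$ by elements of $\mathcal{E}_U$, for a given $H\in\mathcal{G}_s$.
Choose a non-empty open box $W\times V\subset H(U)$.
By minimality and compactness, finitely many $\Gamma$-translates of $W$ cover $Z$, so $W$ is infinite.
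Likewise, finitely many $\mathcal{G}$-translates of $V$ cover $Y$.
Joining the corresponding elements of $\mathcal{G}$, we get a path $p\colon[0,1]\to\mathcal{G}$ and a finite set $T\subset[0,1]$ with
\[
Y=\bigcup_{t\in T}p_t(V).
\]
Exhaust $\Gamma$ by finite sets $S_1\subset S_2\subset\cdots$, and let $\theta_N$ be given by Lemma \ref{Lem:flat} for $W,T,S_N,N$.
Define $K_N\in\mathcal{G}_s$ and $\beta^N\in\mathcal{S}_{\mathcal{G}}(\alpha)$ by
\[
K_N(z,y):=(z,p_{\theta_N(z)}(y)),\qquad \beta^N:=(K_NH)^{-1}\bar\alpha\,(K_NH).
\]

We check that $\beta^N\in\mathcal{E}_U$.
Given $y\in Y$, pick $t\in T$ with $y\in p_t(V)$ and $w\in W$ with $\theta_N(w)=t$.
Then $(w,y)\in K_N(W\times V)$.
So the open set $K_NH(U)$ meets every slice $Z\times\{y\}$.
Each $\bar\alpha$-orbit is dense in a slice, and therefore meets $K_NH(U)$.
Equivalently, each $\beta^N$-orbit meets $U$.

It remains to check convergence.
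For $s\in\Gamma$, formula \eqref{eq:cob} reads
\[
(K_N^{-1}\bar\alpha_sK_N)(z,y)=\bigl(s.z,\,p_{\theta_N(s.z)}^{-1}p_{\theta_N(z)}(y)\bigr).
\]
The map $(t,t',y)\mapsto p_t^{-1}p_{t'}(y)$ is uniformly continuous on $[0,1]^2\times Y$, and its value is $y$ when $t=t'$.
Since $|\theta_N(s.z)-\theta_N(z)|\leq1/N$ for all $z$ once $s\in S_N$, we conclude that $K_N^{-1}\bar\alpha_sK_N\to\bar\alpha_s$ uniformly.
Conjugating by $H$ gives $\beta^N\to H^{-1}\bar\alpha H$.
\end{proof}

\begin{Rem}\label{Rem:finite}
The assumption that $Z$ is infinite is necessary, unless $Y$ is a point, in which case the conclusion is trivial.
Indeed, by \eqref{eq:cob}, every $\beta\in\mathcal{S}_{\mathcal{G}}(\alpha)$ satisfies $\beta_s(z,y)=(z,y)$ whenever $s.z=z$, and this property passes to the closure.
If $Z$ is finite, it follows that every orbit of every $\beta\in\overline{\mathcal{S}}_{\mathcal{G}}(\alpha)$ has at most $|Z|$ points.
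Such an orbit is not dense in $Z\times Y$ when $|Y|>1$.
In particular, $\Gamma$ must be understood to be infinite in Theorem 2.1 of \cite{Su}.
The proof given there assumes this when it uses that $Z$ has no isolated points.
\end{Rem}

\begin{Rem}
Each $\beta\in\overline{\mathcal{S}}_{\mathcal{G}}(\alpha)$ factors onto $\alpha$ through the open map $Z\times Y\to Z$.
Hence $\beta$ is free, topologically free, or amenable whenever $\alpha$ has the same property.
For example, every countably infinite group acts freely and minimally on the Cantor set (see Theorem 1 of \cite{El}).
For a connected closed topological manifold $M$, the path component of the identity in $\mathcal{H}(M)$ acts transitively on $M$.
Theorem \ref{Thm:min} therefore gives a free minimal action of every countably infinite group on the product of the Cantor set and $M$.
This includes the non-exact groups, which have no amenable action on a compact space and so are not covered by \cite{Su}.
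\end{Rem}

\end{document}
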